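\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CB}{{\mathcal B}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\CFI}{CFI}

\title{A Short Proof that Bounded Tree-Width is\\Homomorphism-Distinguishing Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 A graph class $\CF$ is \emph{homomorphism-distinguishing closed} if the numbers of homomorphisms from the members of $\CF$ do not determine the number of homomorphisms from any graph outside $\CF$.
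 Neuen proved that, for every $k \geq 1$, the graphs of tree-width at most $k$ form such a class.

 We give a proof of about one page that needs neither pebble games nor oddomorphisms.
 Its only external ingredient is the tree-width duality theorem of Seymour and Thomas, which the original proof uses as well.
 We then replace this ingredient by a short exchange argument.
 The resulting proof relies on no earlier theorem, and it also applies to path-width.
\end{abstract}

\section{Introduction}

By a theorem of Lov\'asz \cite{Lovasz67} from 1967, a graph $H$ is determined up to isomorphism by the numbers $\hom(F,H)$ of homomorphisms from all graphs $F$ to $H$.
If $F$ ranges only over a class $\CF$, some information may be lost.
We write $H_0 \equiv_\CF H_1$, and call the two graphs \emph{homomorphism indistinguishable} over $\CF$, if $\hom(F,H_0) = \hom(F,H_1)$ for every $F \in \CF$.

Several familiar relaxations of isomorphism have this form.
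Planar graphs give quantum isomorphism \cite{MancinskaR20}, and the class $\CT_k$ of graphs of tree-width at most $k$ gives equivalence under the $k$-dimensional Weisfeiler-Leman algorithm \cite{DellGR18,Dvorak10}.

To compare such relations, Roberson \cite{Roberson22} called a class $\CF$ \emph{homomorphism-distinguishing closed} if adding any further graph to $\CF$ changes the relation $\equiv_\CF$.
He conjectured that all classes closed under minors and disjoint unions have this property, and verified it for $\CT_1$ and $\CT_2$.
The general conjecture was recently refuted by Kristj\'ansson \cite{Kristjansson26}, but it is true for all classes $\CT_k$.

\begin{theorem}[Neuen \cite{Neuen24}]
 \label{thm:main}
 Let $k \geq 1$ and let $G$ be a graph of tree-width greater than $k$.
 Then there are graphs $H_0 \equiv_{\CT_k} H_1$ with $\hom(G,H_0) \neq \hom(G,H_1)$.
 In other words, $\CT_k$ is homomorphism-distinguishing closed.
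\end{theorem}

This result underlies the classification, also given in \cite{Neuen24}, of the subgraph counts that the Weisfeiler-Leman algorithm detects.
Its original proof converts a strategy in the cops-and-robber game into a strategy in the bijective pebble game.
Around this step, it uses the theorem of Seymour and Thomas \cite{SeymourT93}, the characterization of $\equiv_{\CT_k}$ by the pebble game \cite{CaiFI92,Dvorak10}, and three results of Roberson \cite{Roberson22} on so-called weak oddomorphisms.
Neuen and Seppelt \cite{NeuenS26} gave a second proof that avoids model-theoretic characterizations.
As outlined in \cite[Section 1.3]{NeuenS26}, their approach is to establish closure under weak oddomorphisms combinatorially and then to appeal to Roberson's results.
For oddomorphisms to complete graphs, there is also a direct tree-width bound by Jim\'enez, Moore, Quiroz and Yoo \cite{JimenezMQY26}.

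In this note, we prove Theorem \ref{thm:main} without pebble games and without oddomorphisms.
As before, $H_0$ and $H_1$ are the two Cai-F\"urer-Immerman (CFI) graphs over $G$.
They receive equally many homomorphisms from $F$ exactly when certain linear systems are solvable \cite{Roberson22}, and a weak oddomorphism is a certificate that one of these systems is not.
Instead of ruling out all such certificates, we write down a solution: we attach a walk in $G$ to each node of a tree decomposition of $F$ and record which edges it uses an odd number of times.
Sections \ref{sec:lifts} and \ref{sec:tw} contain the complete proof, in which only the theorem of Seymour and Thomas is quoted.

\medskip

Section \ref{sec:direct} shows that this last citation can be removed, too.
The argument given there respects the shape of the decomposition tree, so it also reproves the following result.

\begin{theorem}[Seppelt \cite{Seppelt24}]
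 \label{thm:pw}
 For every $k \geq 1$, the graphs of path-width at most $k$ form a homomorphism-distinguishing closed class.
\end{theorem}

The ideas that we combine come from several sources.
Lemma \ref{la:count} is the elementary first step of Roberson's analysis \cite[Section 3]{Roberson22}, and we include its proof.
Walks that end in a bramble were used by Atserias, Bulatov and Dalmau \cite{AtseriasBD07} to build partial solutions of parity constraints (see also \cite{CarbonnelRZ17}), and the pebble strategies of \cite{DawarR07,Neuen24} rest on the same idea.
Lemma \ref{la:lift} glues such partial solutions along a tree decomposition.
The exchange in Section \ref{sec:direct} is a version, for vertex sets, of the uncrossing used in monotonicity proofs for graph searching \cite{BienstockS91,MazoitN08} and for submodular partition functions \cite{AminiMNT09,LyaudetMT10}.
Our contribution is the direct route from these ideas to Theorem \ref{thm:main}.

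\section{Preliminaries}

Graphs are finite, simple and undirected.
For a vertex $v$ of a graph $G$, let $E(v)$ be the set of edges at $v$.
The symbol $\sd$ stands for symmetric difference.
A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph.
Two sets of vertices \emph{touch} if they intersect or are joined by an edge.
A \emph{homomorphism} $\varphi\colon F \to G$ is a map $V(F) \to V(G)$ that sends edges to edges.

A \emph{tree decomposition} $(T,\beta)$ of $F$ consists of a tree $T$ and \emph{bags} $\beta(t) \subseteq V(F)$, $t \in V(T)$, such that every vertex and every edge of $F$ lies in some bag, and the nodes whose bags contain a given vertex form a subtree of $T$.
Its \emph{width} is $\max_t |\beta(t)| - 1$.
The \emph{tree-width} $\tw(F)$ is the least width of a tree decomposition of $F$, and the \emph{path-width} is the least width when $T$ has to be a path.
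Both parameters equal the maximum of their values on the connected components of $F$.

\section{Homomorphism Counts and Lifts}
\label{sec:lifts}

We use the CFI graphs \cite{CaiFI92} in the form given in \cite{Roberson22}.
Let $G$ be a graph, not necessarily connected, and let $U \subseteq V(G)$.
The vertices of $\CFI(G,U)$ are the pairs $(v,S)$ with $v \in V(G)$ and $S \subseteq E(v)$, where $|S|$ is odd if $v \in U$ and even otherwise.
Two vertices $(v,S)$ and $(w,S')$ are adjacent if $vw \in E(G)$ and $vw \notin S \sd S'$.

\begin{definition}
 A \emph{$U$-lift} of a homomorphism $\varphi\colon F \to G$ is a family of sets $S_a \subseteq E(\varphi(a))$, $a \in V(F)$, such that
 \begin{enumerate}[label=(L\arabic*)]
  \item\label{L1} $|S_a|$ is odd if and only if $\varphi(a) \in U$, and
  \item\label{L2} $\varphi(a)\varphi(b) \notin S_a \sd S_b$ for all $ab \in E(F)$.
 \end{enumerate}
\end{definition}

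Thus, the homomorphisms $F \to \CFI(G,U)$ are exactly the maps $a \mapsto (\varphi(a),S_a)$ where $\varphi\colon F \to G$ is a homomorphism and $(S_a)$ is a $U$-lift of $\varphi$.

\begin{lemma}
 \label{la:count}
 Let $u \in V(G)$, and let $H_0 \coloneqq \CFI(G,\emptyset)$ and $H_1 \coloneqq \CFI(G,\{u\})$.
 Then $\hom(F,H_0) = \hom(F,H_1)$ if and only if every homomorphism $F \to G$ has a $\{u\}$-lift.
 Moreover, $\hom(G,H_0) \neq \hom(G,H_1)$.
\end{lemma}

\begin{proof}
 If $\varphi\colon F \to G$ has a $\{u\}$-lift $(R_a)$, then $(S_a) \mapsto (S_a \sd R_a)$ is a bijection from its $\emptyset$-lifts to its $\{u\}$-lifts.
 If it has none, then it has more $\emptyset$-lifts than $\{u\}$-lifts, since the empty sets form an $\emptyset$-lift.
 Summing over $\varphi$ gives the first assertion.

 For the second, suppose that the identity $G \to G$ has a $\{u\}$-lift $(S_v)$.
 By \ref{L2}, each edge lies in zero or two of the sets $S_v$, so $\sum_v |S_v|$ is even.
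 By \ref{L1}, this sum is odd, a contradiction.
\end{proof}

\section{Graphs of Bounded Tree-Width}
\label{sec:tw}

By Lemma \ref{la:count}, our task is to find a single lift for each homomorphism from a graph of small tree-width.

\subsection{Escapes}

\begin{definition}
 Let $G$ be a graph, let $T$ be a tree, and let $W_t \subseteq V(G)$ for $t \in V(T)$.
 An \emph{escape} from $(W_t)$ is a family of connected sets $K_t \subseteq V(G) \setminus W_t$, $t \in V(T)$, such that $K_s$ and $K_t$ touch for all $st \in E(T)$.
\end{definition}

\begin{lemma}
 \label{la:escape}
 If $|W_t| \leq \tw(G)$ for all $t \in V(T)$, then there is an escape from $(W_t)$.
\end{lemma}

\begin{proof}
 By the duality theorem of Seymour and Thomas \cite{SeymourT93}, $G$ has a bramble of order greater than $\tw(G)$.
 This is a family $\CB$ of pairwise touching connected sets such that every set of at most $\tw(G)$ vertices is disjoint from some member of $\CB$.
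 Choose $K_t \in \CB$ disjoint from $W_t$.
\end{proof}

\subsection{From Escapes to Lifts}

\begin{lemma}
 \label{la:lift}
 Let $\varphi\colon F \to G$ be a homomorphism, let $(T,\beta)$ be a tree decomposition of $F$, and let $u \in V(G)$.
 Suppose there is an escape $(K_t)$ from the sets $\varphi(\beta(t))$ that lies in the connected component of $u$.
 Then $\varphi$ has a $\{u\}$-lift.
\end{lemma}

\begin{proof}
 Choose a root of $T$ and a vertex $u_t \in K_t$ for every node $t$.
 We define walks $P_t$ from $u$ to $u_t$ in $G$.
 At the root, take any such walk.
 If $t$ is a child of $s$, obtain $P_t$ by appending to $P_s$ a path from $u_s$ to $u_t$ inside the connected set $K_s \cup K_t$.
 Let $J_t$ be the set of edges that $P_t$ uses an odd number of times, and put
 \[S_a \coloneqq J_t \cap E(\varphi(a)) \qquad \text{for any $t$ with $a \in \beta(t)$.}\]

 This does not depend on $t$.
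 Indeed, the nodes whose bags contain $a$ form a subtree, so it suffices to compare two adjacent ones, $s$ and $t$.
 For these we have $\varphi(a) \notin K_s \cup K_t$, so the appended path uses no edge at $\varphi(a)$.

 If $a \in \beta(t)$, then $P_t$ starts at $u$ and does not end at $\varphi(a)$.
 So it uses the edges at $\varphi(a)$ an odd number of times in total if and only if $\varphi(a) = u$, which is \ref{L1}.
 If $ab \in E(F)$, then some bag $\beta(t)$ contains both $a$ and $b$.
 So $S_a$ and $S_b$ both agree with $J_t$ on the edge $\varphi(a)\varphi(b)$, which gives \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Choose a connected component $G'$ of $G$ with $\tw(G') \geq k+1$ and a vertex $u \in V(G')$.
 Let $H_0 \coloneqq \CFI(G,\emptyset)$ and $H_1 \coloneqq \CFI(G,\{u\})$.

 Let $F$ have a tree decomposition $(T,\beta)$ of width at most $k$, and let $\varphi\colon F \to G$ be a homomorphism.
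 The sets $\varphi(\beta(t)) \cap V(G')$ have at most $k+1$ elements, so Lemma \ref{la:escape} provides an escape from them in $G'$.
 By Lemma \ref{la:lift}, $\varphi$ has a $\{u\}$-lift.
 Now Lemma \ref{la:count} gives $H_0 \equiv_{\CT_k} H_1$ and $\hom(G,H_0) \neq \hom(G,H_1)$.
\end{proof}

\section{Escapes without the Duality Theorem}
\label{sec:direct}

The proof of Theorem \ref{thm:main} is complete.
In this section, we make it independent of \cite{SeymourT93} by proving a stronger form of Lemma \ref{la:escape} from scratch.
Fix a graph $G$, a tree $T$ and sets $W_t \subseteq V(G)$, $t \in V(T)$.

\begin{lemma}
 \label{la:direct}
 If there is no escape from $(W_t)$, then $G$ has a tree decomposition $(T,\gamma)$ with $|\gamma(t)| \leq |W_t|$ for all $t \in V(T)$.
\end{lemma}

Lemma \ref{la:escape} follows, because every tree decomposition of $G$ has a bag with more than $\tw(G)$ elements.
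For the proof, we relax the notion of a tree decomposition.
Informally, the set $C_{st}$ below consists of the vertices that node $s$ expects to find in the direction of its neighbor $t$.

\begin{definition}
 A \emph{signposting} assigns a set $C_{st} \subseteq V(G)$ to every ordered pair $(s,t)$ of adjacent nodes of $T$, such that $C_{st}$ touches neither $C_{ts}$ nor any $C_{st'}$ with $t' \neq t$.
 Its \emph{bag} at $s$ is $\gamma(s) \coloneqq V(G) \setminus \bigcup_t C_{st}$.
\end{definition}

\begin{proof}[Proof of Lemma \ref{la:direct}]
 We first construct a signposting with bags $W_s$.
 Initially, all sets $C_{st}$ are empty, and each node $s$ has a list consisting of the vertex sets of the components of $G - W_s$.
 As long as some set $K$ on the list of a node $s$ touches no set on the list of some neighbor $t$, remove $K$ from the list of $s$ and add its vertices to $C_{st}$.
 In the end, all lists are empty.
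 Otherwise, we could start from a remaining set and choose touching sets outwards along $T$, which would give an escape.
 For fixed $s$, the sets $C_{st}$ share out the components of $G - W_s$, so they do not touch each other and the bag at $s$ is $W_s$.
 If $K$ was added to $C_{st}$ and $K'$ to $C_{ts}$, then the later of the two was still listed when the earlier was removed.
 So they do not touch, and we have a signposting.

 Now choose a root of $T$.
 Among all signpostings with $|\gamma(s)| \leq |W_s|$ for every $s$, take one that
 \begin{enumerate}[label=(\roman*)]
  \item\label{opt1} minimizes $\sum_s |\gamma(s)|$ and, subject to this,
  \item\label{opt2} maximizes the sum of $|C_{st}|$ over all pairs in which $t$ is the parent of $s$.
 \end{enumerate}
 We show that $(T,\gamma)$ is a tree decomposition.
 Let $A_{st} \coloneqq \bigcup_{t' \neq t} C_{st'}$, so that $V(G)$ is the disjoint union of $\gamma(s)$, $C_{st}$ and $A_{st}$.
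 The main point is that
 \begin{equation}
  \label{eq:nested}
  A_{ts} \subseteq C_{st} \qquad \text{for all adjacent nodes $s,t$.}
 \end{equation}

 To \emph{turn $s$ towards $t$}, replace $C_{st}$ by $C_{st} \cup A_{ts}$, and replace $C_{st'}$ by $C_{st'} \cap C_{ts}$ for all $t' \neq t$.
 The result is a signposting: only $C_{st}$ can grow, all sets that it must not touch now lie inside $C_{ts}$, and $C_{ts}$ touches neither $C_{st}$ nor $A_{ts}$.
 The only bag that changes is $\gamma(s)$, which loses $\gamma(s) \cap A_{ts}$ and gains $\gamma(t) \cap A_{st}$.
 So its size changes by
 \[d_{st} \coloneqq |\gamma(t) \cap A_{st}| - |\gamma(s) \cap A_{ts}|.\]
 By \ref{opt1}, neither $d_{st}$ nor $d_{ts} = -d_{st}$ is negative.
 Hence $d_{st} = 0$.

 Let $t$ be the parent of $s$.
 Turning $s$ towards $t$ preserves all bag sizes and affects no summand in \ref{opt2} other than $|C_{st}|$.
 Therefore $A_{ts} \subseteq C_{st}$.
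 In particular, $A_{ts}$ is disjoint from $A_{st}$ and from $\gamma(s)$.
 Since $d_{st} = 0$, we also get $\gamma(t) \cap A_{st} = \emptyset$.
 So $A_{st}$ avoids both $A_{ts}$ and $\gamma(t)$, that is, $A_{st} \subseteq C_{ts}$.
 This proves \eqref{eq:nested}.

 By \eqref{eq:nested}, we have $C_{t_0t_1} \supseteq C_{t_1t_2} \supseteq \dots \supseteq C_{t_{m-1}t_m}$ along every path $t_0,\dots,t_m$ in $T$.
 So $C_{st}$ is disjoint from all bags on the $s$-side of the edge $st$.
 If $v \notin \gamma(s)$, then $v \in C_{st}$ for some $t$, and thus all nodes whose bags contain $v$ lie in one component of $T - s$.
 It follows that a vertex contained in two bags is contained in all bags between them.

 Finally, let $v,w \in V(G)$ be equal or adjacent, and suppose that no bag contains both.
 Then every node $s$ can select an edge $st$ such that $C_{st}$ meets $\{v,w\}$.
 As $T$ has more nodes than edges, some edge $st$ is selected by both of its ends.
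 But then $C_{st}$ touches $C_{ts}$, a contradiction.
\end{proof}

Since Lemma \ref{la:direct} keeps the tree $T$, it covers path-width as well.

\begin{proof}[Proof of Theorem \ref{thm:pw}]
 Let $G$ have path-width greater than $k$.
 Repeat the proof of Theorem \ref{thm:main} with a component $G'$ of path-width greater than $k$, and with $T$ a path.
 The required escape exists by Lemma \ref{la:direct}, since $G'$ has no decomposition $(T,\gamma)$ with bags of size at most $k+1$.
\end{proof}

\end{document}
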